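\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Res}{\operatorname{Res}}

\title[A short proof of the Schiffer isomorphism theorem]{A short proof that the Schiffer operator is an isomorphism for quasicircles on a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remove finitely many disjoint closed quasidisks from a compact Riemann surface. Schippers, Shirazi and Staubach proved that the Schiffer operator maps a natural space of anti-holomorphic forms on the disks isomorphically onto the exact $L^2$ holomorphic forms on the remaining surface. We give a short, self-contained proof that uses no boundary values. The operator sends $\dbar u$ to $-\partial u$, where $u$ is a Sobolev function on the whole surface. Reflecting a function out of the disks proves injectivity, and reflecting a function into them proves surjectivity.
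\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $R$ be a compact Riemann surface. A \emph{quasicircle} in $R$ is a simple closed curve $\gamma$ such that $\phi(\gamma)=F(\mathbb S^1)$, where $\phi$ maps a neighbourhood of $\gamma$ conformally into $\C$ and $F$ is a quasiconformal homeomorphism of $\C$. Let $\Omega_1,\dots,\Omega_n\subset R$ be simply connected domains with pairwise disjoint closures, bounded by quasicircles $\Gamma_1,\dots,\Gamma_n$. Put
\[
 \cO=\Omega_1\cup\dots\cup\Omega_n,\qquad
 \Gamma=\Gamma_1\cup\dots\cup\Gamma_n,\qquad
 \Sigma=R\setminus\cl\cO .
\]
For an open set $U\subseteq R$, let $A(U)$ be the Hilbert space of holomorphic one-forms on $U$ with $\|\omega\|_U^2=\frac12\iint_U\omega\wedge *\overline\omega<\infty$. Let $A(U)_e$ be the subspace of exact forms, and $\overline{A(U)}$ the space of complex conjugates. Put
\[
 V=\Big\{\overline\alpha\in\overline{A(\cO)}:\ \iint_{\cO}\beta\wedge\overline\alpha=0\ \text{ for all }\beta\in A(R)\Big\}.
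\]

Let $g(w;z,q)$ be Green's function of $R$ \cite{Royden}. It is harmonic in $w\in R\setminus\{z,q\}$, with singularities $-\log|w-z|$ at $z$ and $\log|w-q|$ at $q$. The form $\partial_wg$ is smooth in $(w,z)$ away from its poles, and the Schiffer kernel $\partial_z\partial_wg$ does not depend on $q$. The \emph{Schiffer operator} $T=T(\cO,\Sigma)$ is
\[
 (T\overline\alpha)(z)=\frac1{\pi i}\iint_{\cO}\partial_z\partial_w g(w;z,q)\wedge_w\overline{\alpha(w)},
 \qquad \overline\alpha\in\overline{A(\cO)},\quad z\in\Sigma .
\]

\begin{theorem}[{Schippers--Shirazi--Staubach \cite[Theorem 1.1]{SSS}}]\label{main}
The restriction of $T$ to $V$ is a bounded isomorphism onto $A(\Sigma)_e$.
\end{theorem}

\subsection*{Known proofs}
For one curve on the sphere, the theorem is due to Merenkov \cite{Mer} and to Napalkov and Yulmukhametov \cite{NY}; the latter also proved the converse. Merenkov obtains injectivity from the density of polynomials in the Bergman space. For surjectivity he approximates the domain by smooth domains, and uses their Riemann maps, Fourier series and a quasiconformal reflection.

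Schippers and Staubach \cite{SSPlemelj} treated one separating quasicircle on a compact surface, and Theorem~\ref{main} followed in \cite{SSS}. The proof there rests on the following results from \cite{SSTrans,SSPlemelj,SSS}:
\begin{itemize}
\item conformally non-tangential boundary values exist outside sets of capacity zero, and the notions of null set from the two sides of a quasicircle agree;
\item the transmission and bounce operators are bounded;
\item a Cauchy-type integral, defined as a limit over level curves, is the same from both sides;
\item this integral satisfies a jump formula, deduced from Royden's decomposition theorem and a density theorem for functions holomorphic in collars.
\end{itemize}
The later treatments known to me follow the same route. They are the survey \cite{SSSurvey} for the sphere, and \cite{SSOverfare,SSScatter} for general separating systems of quasicircles.

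\subsection*{What is new}
The contribution of this paper is a proof of Theorem~\ref{main}, in every genus and for every $n$, that needs none of the results just listed. No function is restricted to $\Gamma$, and no integral is taken over $\Gamma$ or over curves tending to it. The only facts used about quasiconformal maps are their change-of-variables properties. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:more}, which is not needed for the theorem, gives an exact formula for $\|T^{-1}\beta\|$ and shows that the method also works when $\cO$ has arbitrary topology.

The individual ingredients are classical. Lemma~\ref{hodge} is the $L^2$ Hodge--Dolbeault decomposition. Lemma~\ref{reflect} is the easy direction of the characterization of quasidisks as Sobolev extension domains \cite{GLV,Jones}. Both are proved below. In the plane, combining quasiconformal reflection with an area integral goes back to Ahlfors \cite{Ahl} and Bers \cite{Bers}, and is used in \cite{Mer}. Wei and Zinsmeister \cite[\S2]{WZ} apply the Cauchy--Pompeiu formula to the planar jump problem, together with the transmission theorem. Here an orthogonal projection, in Lemma~\ref{cauchy}, takes the place of transmission.

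\section{Notation and textbook facts}

We write $H^1=W^{1,2}$. Besides Stokes' theorem, Weyl's lemma and the open mapping theorem, we use the following facts.

\begin{itemize}
\item[(S)] Smooth functions are dense in $H^1(R)$. On functions of mean zero, $\|du\|_R$ is equivalent to the $H^1$ norm (Poincar\'e's inequality). In the plane, a continuous $H^1_{\rm loc}$ function is locally absolutely continuous on almost every horizontal and vertical line. Conversely, an $L^2$ function with this absolute continuity property and with partial derivatives in $L^2$ belongs to $H^1$. See \cite[Chapters 2 and 4]{Ziemer}.

\item[(Q)] Let $\psi:D\to D'$ be a $K$-quasiconformal homeomorphism. Then $\psi^{-1}$ is $K$-quasiconformal, and $\psi$ preserves sets of area zero. If $f\in H^1_{\rm loc}(D')$, then $f\circ\psi\in H^1_{\rm loc}(D)$ and $\|d(f\circ\psi)\|_D^2\le K\|df\|_{D'}^2$. This estimate is the chain rule combined with the defining inequality $|D\psi|^2\le KJ_\psi$. See \cite[Chapter 3]{AIM}.
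\end{itemize}

In a local coordinate, $\|a\,dz+b\,d\overline z\|^2=\iint(|a|^2+|b|^2)\,dx\,dy$. Let $L^2_{0,1}$ be the Hilbert space of square-integrable $(0,1)$-forms on $R$. Its inner product is
\[
 (\eta,\overline\omega)=\frac i2\iint_R\omega\wedge\eta .
\]
Extending forms by zero, we regard $\overline{A(\cO)}$ as a closed subspace of $L^2_{0,1}$. Then
$V=\overline{A(\cO)}\cap\overline{A(R)}^{\,\perp}$.
Let $P$ be the orthogonal projection of $L^2_{0,1}$ onto $\overline{A(\cO)}$. By definition,
\begin{equation}\label{proj}
 \iint_{\cO}\omega\wedge P\eta=\iint_{\cO}\omega\wedge\eta
 \qquad\text{for all }\omega\in A(\cO),\ \eta\in L^2_{0,1}.
\end{equation}

Stokes' theorem and the density of smooth functions give
\begin{equation}\label{stokes}
 \iint_R dv\wedge du=0\qquad\text{for all }u,v\in H^1(R).
\end{equation}
Since $du\wedge d\overline u=(|u_z|^2-|u_{\overline z}|^2)\,dz\wedge d\overline z$, the case $v=\overline u$ reads
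\begin{equation}\label{iso}
 \|\partial u\|_R^2=\|\dbar u\|_R^2=\tfrac12\|du\|_R^2 .
\end{equation}

\section{The proof}\label{sec:proof}

\begin{lemma}\label{hodge}
For every $\overline\alpha\in V$ there is $u\in H^1(R)$ with $\dbar u=\overline\alpha$ on $R$.
\end{lemma}

\begin{proof}
By \eqref{iso} and Poincar\'e's inequality, $\dbar:H^1(R)\to L^2_{0,1}$ has closed range. If $\overline\beta$ is orthogonal to the range, then $\iint_R\beta\wedge\dbar\varphi=0$ for all smooth $\varphi$, so $\beta\in A(R)$ by Weyl's lemma. Hence the range contains $\overline{A(R)}^{\,\perp}$, which contains $V$.
\end{proof}

The next lemma is the only place where quasiconformality enters the proof.

\begin{lemma}\label{reflect}
The set $\Gamma$ has area zero. If $U$ is $\cO$ or $\Sigma$, then every holomorphic function $h$ on $U$ with $\|dh\|_U<\infty$ extends to a function in $H^1(R)$.
\end{lemma}

\begin{proof}
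Let $Z$ be the cylinder $\{\zeta=x+iy\in\C/2\pi\mathbb Z:\ |y|<\delta\}$. With $\phi_k,F_k$ as in the definition of the quasicircle $\Gamma_k$, put $\psi_k(\zeta)=\phi_k^{-1}(F_k(e^{i\zeta}))$. For small $\delta$, the $\psi_k$ map $Z$ quasiconformally onto pairwise disjoint neighbourhoods $N_k$ of the curves $\Gamma_k=\psi_k(\{y=0\})$. By (Q), $\Gamma$ has area zero.

Each of the two halves of $N_k\setminus\Gamma_k$ is connected and misses $\Gamma$, so it lies in $\cO$ or in $\Sigma$. One lies in $\Omega_k$, since $\Gamma_k=\partial\Omega_k$. The other lies in $\Sigma$, since otherwise the disk $\Omega_k$ would have two ends. Replacing $\zeta$ by $-\zeta$ if necessary, we have $U\cap N_k=\psi_k(Z^+)$, where $Z^+=Z\cap\{y>0\}$.

By (Q), the continuous function $f=h\circ\psi_k$ has weak gradient in $L^2(Z^+)$. So for almost every $x$, the function $f(x,\cdot)$ is absolutely continuous up to $y=0$, and
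\[
 |f(x,y)|^2\le 2|f(x,\delta/2)|^2+\delta\int_0^\delta|f_y(x,t)|^2\,dt .
\]
In particular $f\in L^2(Z^+)$. The even extension $\tilde f(x,y)=f(x,|y|)$ is absolutely continuous on almost every horizontal and vertical line, and it lies in $L^2(Z)$ together with its partial derivatives. Thus $\tilde f\in H^1(Z)$ by (S).

By (Q) again, $\tilde f\circ\psi_k^{-1}\in H^1_{\rm loc}(N_k)$, and this function equals $h$ on $U\cap N_k$. Doing this for each $k$ extends $h$ to an $H^1_{\rm loc}$ function on $U\cup N_1\cup\dots\cup N_n$, which is a neighbourhood of $\cl U$. Multiply by a smooth function that has compact support in this neighbourhood and equals $1$ on $\cl U$.
\end{proof}

\begin{lemma}\label{cauchy}
If $u\in H^1(R)$ is holomorphic on $\Sigma$, then
\[
 P\dbar u\in V\qquad\text{and}\qquad T(P\dbar u)=-du|_\Sigma .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a meromorphic one-form on $R$ whose poles, if any, lie in $\Sigma$. Then $\omega|_{\cO}\in A(\cO)$. Let $R'$ be $R$ with small disjoint closed disks in $\Sigma$ around the poles removed. On $R'$ we have $d(u\omega)=-\omega\wedge\dbar u$. Also $\dbar u=0$ almost everywhere outside $\cO$, because $\Gamma$ has area zero. By \eqref{proj} and Stokes' theorem,
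\begin{equation}\label{res}
 \iint_{\cO}\omega\wedge P\dbar u=\iint_{\cO}\omega\wedge\dbar u
 =-\iint_{R'}d(u\omega)=2\pi i\sum_{p\in\Sigma}\Res_p(u\omega).
\end{equation}
Stokes' theorem applies because $u$ is an $H^1$ limit of smooth functions that agree with $u$ near the removed disks.

Taking $\omega\in A(R)$ in \eqref{res} shows that $P\dbar u\in V$. Now take $\omega=\partial_wg(w;z,q)$ with distinct $z,q\in\Sigma$. This form has simple poles at $z$ and $q$, with residues $-\frac12$ and $\frac12$, and no other poles. So \eqref{res} becomes
\[
 \frac1{\pi i}\iint_{\cO}\partial_wg(w;z,q)\wedge_w (P\dbar u)(w)=u(q)-u(z).
\]
Apply $\partial_z$ to both sides. We may differentiate under the integral sign, since $z$ and $q$ lie outside the compact set $\cl\cO$. This gives $T(P\dbar u)=-du$ on $\Sigma\setminus\{q\}$, and $q\in\Sigma$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
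\emph{$T$ maps $V$ boundedly into $A(\Sigma)_e$.}
Let $\overline\alpha\in V$, and take $u\in H^1(R)$ with $\dbar u=\overline\alpha$ by Lemma~\ref{hodge}. Then $P\dbar u=\overline\alpha$, and $u$ is holomorphic on $\Sigma$ by Weyl's lemma. Lemma~\ref{cauchy} gives
\begin{equation}\label{key}
 T\overline\alpha=-du|_\Sigma=-\partial u|_\Sigma .
\end{equation}
This form is holomorphic and exact, and $\|T\overline\alpha\|_\Sigma\le\|\partial u\|_R=\|\overline\alpha\|_{\cO}$ by \eqref{iso}.

\smallskip
\emph{$T$ is injective on $V$.}
Suppose that $T\overline\alpha=0$. With $u$ as above, $du=0$ on $\Sigma$ by \eqref{key}. Since each $\Omega_k$ is simply connected, $\alpha$ has a holomorphic primitive on $\cO$. Extend it to $v\in H^1(R)$ by Lemma~\ref{reflect}. As $\Gamma$ has area zero, \eqref{stokes} gives
\[
 0=\iint_R dv\wedge du=\iint_{\cO}\alpha\wedge(\partial u+\overline\alpha)
 =\iint_{\cO}\alpha\wedge\overline\alpha=-2i\,\|\alpha\|_{\cO}^2 .
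\]
Hence $\alpha=0$.

\smallskip
\emph{$T$ maps $V$ onto $A(\Sigma)_e$.}
Let $dh\in A(\Sigma)_e$. Extend $h$ to $u\in H^1(R)$ by Lemma~\ref{reflect}. By Lemma~\ref{cauchy}, the form $-P\dbar u$ lies in $V$ and $T(-P\dbar u)=dh$.

\smallskip
Finally, $V$ is closed in $L^2_{0,1}$. The space $A(\Sigma)_e$ is closed in $A(\Sigma)$, because $L^2$ convergence of holomorphic forms is locally uniform and so preserves the vanishing of periods. By the open mapping theorem, the inverse of $T:V\to A(\Sigma)_e$ is bounded.
\end{proof}

\section{Two complements}\label{sec:more}

The proof identifies the inverse of $T|_V$, which we denote by $T^{-1}$. It also shows that $T^{-1}$ measures exactly the least energy of an extension across $\Gamma$.

\begin{proposition}
Let $\beta\in A(\Sigma)_e$ and $E_\beta=\{u\in H^1(R): du|_\Sigma=\beta\}$. Then $T^{-1}\beta=-P\dbar u$ for every $u\in E_\beta$, and
\[
 \|T^{-1}\beta\|_{\cO}^2=\tfrac12\min_{u\in E_\beta}\|du\|_R^2 .
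\]
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{cauchy}. With \eqref{iso} it gives $\|T^{-1}\beta\|_{\cO}^2\le\|\dbar u\|_R^2=\frac12\|du\|_R^2$ for all $u\in E_\beta$. By Lemma~\ref{hodge} there is $u\in H^1(R)$ with $\dbar u=-T^{-1}\beta$. It lies in $E_\beta$ by \eqref{key}, and it gives equality.
\end{proof}

The method also applies in the more general setting of \cite{SSPlemelj,SSScatter}, where the components of $\cO$ need not be disks. Here too only the proof is claimed to be new.

\begin{proposition}
Let $\Gamma$ be a finite union of disjoint quasicircles in $R$. Suppose that $R\setminus\Gamma$ is the disjoint union of nonempty open sets $\cO$ and $\Sigma$, each with boundary $\Gamma$, and that $\Sigma$ is connected. Define $V$ and $T$ as before. Then $T:V\to A(\Sigma)_e$ is a bounded isomorphism.
\end{proposition}

\begin{proof}
By hypothesis, each collar $N_k$ has one half in $\cO$ and one in $\Sigma$. Apart from this, simple connectivity was used only for injectivity. So let $\overline\alpha\in V$ satisfy $T\overline\alpha=0$, and write $\overline\alpha=\dbar u$. By \eqref{key}, $u$ is constant on $\Sigma$, and we may take the constant to be $0$. It suffices to prove that
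\begin{equation}\label{zero}
 \iint_{\cO}\alpha\wedge dv=0\qquad\text{for every }v\in H^1(R)\text{ that vanishes on }\Sigma,
\end{equation}
because the choice $v=u$ then gives $\alpha=0$.

If $v$ has compact support in $\cO$, then \eqref{zero} is Stokes' theorem. By a partition of unity, it remains to treat $v$ with compact support in one collar $N_k$. Arrange that $\cO\cap N_k=\psi_k(Z^+)$. For small $t>0$, define $v_t$ by $v_t(\psi_k(\zeta))=v(\psi_k(\zeta-it))$, extended by zero. Then $v_t\in H^1(R)$ has compact support in $\cO$, so it satisfies \eqref{zero}. By (Q) and the continuity of translation in $L^2$, we have $\|dv_t-dv\|_R\to0$ as $t\to0$. Hence $v$ satisfies \eqref{zero}.
\end{proof}

\end{document}
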